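\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
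\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reducible commuting varieties of symmetric Lie algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bulois which lists the symmetric Lie algebras with a reducible commuting variety. A slice argument reduces it to rank one and rank three. In rank one, a single eigenvector settles all cases. In rank three, we write down commuting $12\times12$ matrices $x,y$ such that $1,x^2,xy,y^2$ are linearly independent, which cannot happen on the main component. The proof uses no nilpotent orbits and computes no centralizer of a pair.
\end{abstract}

\section{Introduction and Notation}

We work over an algebraically closed field $\K$ of characteristic zero. Let $(\g,\kk)$ be a reductive symmetric Lie algebra, with involution $\theta$ and eigenspace decomposition
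$$\g=\kk\oplus\pp,\qquad \theta_{\mid\kk}=1,\quad \theta_{\mid\pp}=-1.$$
Let $K$ be the connected subgroup of the adjoint group of $\g$ with Lie algebra $\ad\kk$. For $x\in\g$, we write $\g^x$, $\kk^x$, $\pp^x$ for its centralizers. A \emph{Cartan subspace} is a subspace of $\pp$ which consists of commuting semisimple elements and is maximal for this property. We fix one, $\af$. Its dimension is the \emph{rank} of $(\g,\kk)$.

We call $(\g,\kk)$ \emph{simple} if $\g$ is semisimple and has no proper non-zero $\theta$-stable ideal. In general, $(\g,\kk)$ is the direct sum of its centre and of its simple factors.

The commuting variety and its main component are
$$\CC=\CC(\g,\kk):=\{(x,y)\in\pp\times\pp\mid [x,y]=0\},\qquad \CC_0=\CC_0(\g,\kk):=\overline{K.(\af\times\af)}.$$

The commuting variety of a reductive Lie algebra is irreducible \cite{Ri}, but Panyushev observed that $\CC(\g,\kk)$ need not be \cite{Pa1}. Rank one was treated in \cite{SY,Pa2}. Short $\mathbb Z$-gradings were used in \cite{Ya} and \cite[\S4]{PY} to obtain reducibility in types AIII ($p\neq q$), DIII ($n$ odd) and EIII. Types EVI and EIX were handled in \cite[\S5]{PY}, with ideas from the theory of principal nilpotent pairs. Bulois \cite[\S4.2]{Bu} completed the list and gave a common proof that $\CC$ is reducible in the cases
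\begin{equation}\label{list}
\begin{array}{c}
\mbox{AIII }(p\neq q),\quad \mbox{CII }(p\neq q\mbox{ or }p=q\geqslant3),\quad \mbox{DIII }(n\notin\{1,2,4\}),\\[1mm]
\mbox{EIII},\quad\mbox{EVI},\quad\mbox{EVII},\quad\mbox{EIX},\quad\mbox{FII}.
\end{array}
\end{equation}
The names are recalled in the appendix. His proof exhibits \emph{rigid pairs}, whose centralizer in $\kk$ is too small for them to lie in $\CC_0$. This takes a study of subregular nilpotent orbits in three families of rank one, and three centralizer computations in rank three which were checked by computer. We know of no later proof of the whole list, and the recent paper \cite{Pat} refers to \cite{Bu} for it.

We prove the same statement by replacing centralizers with two equations of $\CC_0$:
$$x\wedge y=0\quad\mbox{in rank one},\qquad 1\wedge x^2\wedge xy\wedge y^2=0\quad\mbox{in two classical cases of rank three}.$$
The second one can be written with Lie brackets, and it then applies to EVII with no new example. Apart from standard facts on Lie algebras and smooth morphisms, we use only the basic structure theory and the classification recalled in section \ref{roots}.

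Several ideas come from earlier work. The plan of reducing to rank one and to three algebras of rank three is that of \cite{Bu}, and our two pairs of matrices are adapted from there, see Remark \ref{origin}. Rank conditions valid on $\CC_0$ appear in \cite[\S4]{PY}. Bounding the dimension of the algebra generated by limits of commuting diagonalizable matrices is a classical device \cite{Ge,Gu}. Our reduction lemma is a standard argument in the style of Luna's slices \cite{Lu}; see \cite{Ko} for related statements on commuting tuples. What we add is the uniform argument in rank one, the second equation, and its use in type EVII.

Section \ref{prelim} contains the reduction lemma. Section \ref{cases} deals with ranks one and three. The theorem is deduced in section \ref{conseq}, as a criterion on the restricted root system.

\section{Preliminaries}\label{prelim}

\subsection{Restricted roots and the main component}\label{roots}

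Facts (a) and (b) below can be found in \cite{KR} and \cite[Chapters 36--38]{TY}. Fact (c) is read from the classification, see \cite{Ar} or \cite[Chapter X, Table VI]{He}, which does not depend on $\K$ \cite{Hk}.
\begin{itemize}
\item[(a)] The Cartan subspaces are $K$-conjugate. The elements $x\in\pp$ such that $\pp^x$ is a Cartan subspace form a dense open subset $\pp^{gen}$ of $\pp$.
\item[(b)] The weight decomposition under $\af$ reads $\g=\g_0\oplus\bigoplus_{\alpha\in\Sigma}\g_\alpha$, with $\theta(\g_\alpha)=\g_{-\alpha}$. Here $\Sigma$ is a possibly non-reduced root system, which spans $\af^*$ when $\g$ is semisimple. It is called the \emph{restricted root system}, and $\dim\g_\alpha$ is the \emph{multiplicity} of $\alpha$.
\item[(c)] The restricted root systems of the algebras \eqref{list} are those given in the appendix. If $(\g,\kk)$ is simple, $\Sigma$ has type $C_3$ and the short roots have multiplicity at least $4$, then $(\g,\kk)$ is one of
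\begin{equation}\label{three}
(\spn_{12},\spn_6\oplus\spn_6),\qquad(\so_{12},\gl_6),\qquad(\ef_7,\ef_6\oplus\tf_1).
\end{equation}
\end{itemize}

Set $\CC^{gen}:=\{(x,y)\in\CC\mid x\in\pp^{gen}\}$. By (a), this is a non-empty open subset of $\CC$, and it is contained in $K.(\af\times\af)$. Hence $\CC$ is irreducible if and only if $\CC=\CC_0$. This gives the following test.

\begin{lm}\label{test}
Let $F$ be a $K$-equivariant polynomial map from $\pp\times\pp$ to a $K$-module. If $F$ vanishes on $\af\times\af$ but not on $\CC$, then $\CC$ is reducible.\qed
\end{lm}

\subsection{A reduction lemma}

\begin{lm}\label{slice}
Let $s\in\af$. If $\CC(\g,\kk)$ is irreducible, then so is $\CC(\g^s,\kk^s)$.
\end{lm}

\begin{proof}
Write $\g=\g^s\oplus\nf$ with $\nf=[s,\g]$. Both summands are stable under $\theta$ and $\ad\g^s$. Consider
$$\Omega:=\{x\in\pp^s\mid(\ad x)_{\mid\nf}\mbox{ is invertible}\},\qquad D:=\{(x,y)\in\CC(\g,\kk)\mid x\in\Omega\}.$$
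The set $\Omega$ is open in $\pp^s$. For $x\in\Omega$, we have $\pp^x\subset\pp^s$ and $[\kk\cap\nf,x]=\pp\cap\nf$.

The first relation gives $D\subset\CC(\g^s,\kk^s)$. If $(x,y)\in\CC(\g^s,\kk^s)$, then $(x+ts,y)\in D$ for all but finitely many $t\in\K$, because $s\in\Omega$. So $D$ is dense in $\CC(\g^s,\kk^s)$.

The second relation gives $[\kk,x]+\pp^s=\pp$. Thus the action map $K\times\Omega\to\pp$ has surjective differential everywhere, and is smooth. Its base change along the first projection $\CC(\g,\kk)\to\pp$ is
$$\psi:K\times D\to\CC(\g,\kk),\qquad(k,x,y)\mapsto(k.x,k.y).$$
Hence $\psi$ is smooth, and in particular open.

Assume that $\CC(\g,\kk)$ is irreducible, so that $\CC^{gen}$ is dense in it. As $\psi$ is open, $\psi^{-1}(\CC^{gen})=K\times(D\cap\CC^{gen})$ is dense in $K\times D$. Therefore $D\cap\CC^{gen}$ is dense in $\CC(\g^s,\kk^s)$. For $(x,y)$ in this set, $x$ and $y$ lie in $\pp^x\subset\pp^s$, which is a Cartan subspace of $(\g,\kk)$ and hence of $(\g^s,\kk^s)$. Thus $\CC(\g^s,\kk^s)=\CC_0(\g^s,\kk^s)$.
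\end{proof}

\begin{cor}\label{levi}
Let $\Pi$ be a basis of $\Sigma$, let $\Gamma\subset\Pi$ be non-empty and connected, and let $\Sigma_\Gamma$ be the set of roots in the span of $\Gamma$. There is a simple symmetric Lie algebra $(\g_\Gamma,\kk_\Gamma)$ such that:
\begin{itemize}
\item[(i)] its restricted root system is $\Sigma_\Gamma$, with the same multiplicities as in $\Sigma$;
\item[(ii)] if $\CC(\g_\Gamma,\kk_\Gamma)$ is reducible, then so is $\CC(\g,\kk)$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $s\in\af$ on which the elements of $\Gamma$ take the value $0$ and those of $\Pi\setminus\Gamma$ the value $1$. Then $\g^s=\g_0\oplus\bigoplus_{\alpha\in\Sigma_\Gamma}\g_\alpha$, and $\af$ is a Cartan subspace of $(\g^s,\kk^s)$. Since $\Sigma_\Gamma$ is irreducible, all these root spaces lie in one simple factor $(\g_\Gamma,\kk_\Gamma)$ of $(\g^s,\kk^s)$. This factor satisfies (i). The commuting variety of a direct sum is the product of those of the summands, so (ii) follows from Lemma \ref{slice}.
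\end{proof}

\section{Reducibility in small rank}\label{cases}

\subsection{Rank one}

\begin{prop}\label{rankone}
If $\dim\af=1$ and $\Sigma=\{\pm\alpha,\pm2\alpha\}$, then $\CC$ is reducible.
\end{prop}

\begin{proof}
Take $a\in\af$ with $\alpha(a)=1$. Take $0\neq u\in\g_{2\alpha}$ and put $b:=u-\theta(u)\in\pp$. The space $\nf:=\g_\alpha\oplus\g_{-\alpha}$ is stable under $\ad a$ and $\ad b$, and $(\ad a)^2$ is the identity on it. So $\ad a\circ\ad b$ is an endomorphism of the non-zero space $\nf\cap\pp=\{v-\theta(v)\mid v\in\g_\alpha\}$.

Let $y$ be an eigenvector, say $[a,[b,y]]=\lambda y$. Applying $\ad a$ gives $[b,y]=\lambda[a,y]$, so $x:=b-\lambda a$ commutes with $y$. As $x$ is a non-zero element of $\g_{-2\alpha}\oplus\g_0\oplus\g_{2\alpha}$, it is not proportional to $y$. Lemma \ref{test} now applies to $F(x,y)=x\wedge y\in\bigwedge^2\pp$.
\end{proof}

\subsection{Two classical cases of rank three}\label{classical}

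Let $V$ be a $12$-dimensional space with a non-degenerate bilinear form $\beta$. Let $J\in\End V$ satisfy $J^2=1$ and have eigenspaces $V_+,V_-$ of dimension $6$. We consider two situations:
\begin{itemize}
\item[(C)] $\beta$ is alternating, $V_+\perp V_-$, and $\g=\spn(V)$;
\item[(D)] $\beta$ is symmetric, $V_+$ and $V_-$ are totally isotropic, and $\g=\so(V)$.
\end{itemize}
In each of them, $(V,\beta,J)$ is unique up to isomorphism, so we are free to choose a model. Conjugation by $J$ gives the first two symmetric Lie algebras of \eqref{three}. The space $\pp$ consists of the elements of $\g$ which anticommute with $J$.

\begin{lm}\label{dependent}
In cases {\rm(C)} and {\rm(D)}, the endomorphisms $1,x^2,xy,y^2$ are linearly dependent for all $x,y\in\af$.
\end{lm}

\begin{proof}
Let $U$ be an orthogonal sum of three symplectic planes, with projections $\pi_1,\pi_2,\pi_3$. Take $V=\K^2\otimes U$ and $J=\diag(1,-1)\otimes1$. Let $\beta$ be the tensor product of the form on $U$ with the form on $\K^2$ whose matrix is $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in case (C) and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in case (D).

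The matrix $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is skew-adjoint for both forms on $\K^2$, and the $\pi_i$ are self-adjoint. So the $\sigma\otimes\pi_i$ are three independent commuting semisimple elements of $\pp$. They span a Cartan subspace, since the rank is $3$, and by (a) we may assume that it is $\af$. Then $1,x^2,xy,y^2$ all lie in the span of the three elements $1\otimes\pi_i$.
\end{proof}

\begin{lm}\label{independent}
In cases {\rm(C)} and {\rm(D)}, there is a pair $(x,y)\in\CC$ such that $1,x^2,xy,y^2$ are linearly independent.
\end{lm}

\begin{proof}
\emph{Case} (D). Let $R=\K[X,Y]/(X,Y)^3$, which has dimension $6$. Take $V=R\oplus R^*$ with the symmetric form $\beta(r+f,r'+f')=f(r')+f'(r)$. We embed $\gl(R)$ in $\so(V)$ by $g\mapsto g\oplus(-{}^tg)$.

Let $x$, $y$ and $J$ be the images of multiplication by $X$, multiplication by $Y$, and $r(X,Y)\mapsto r(-X,-Y)$. Since $J^2=1$ and $J\in\so(V)$, the two eigenspaces of $J$ are totally isotropic, hence of dimension $6$. The elements $x,y$ commute with each other and anticommute with $J$. Finally, $1,x^2,xy,y^2$ send $1\in R$ to the independent elements $1,X^2,XY,Y^2$.

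\smallskip
\emph{Case} (C). Consider the following basis of the alternating $3\times3$ matrices:
$$M_1=E_{12}-E_{21},\qquad M_2=E_{13}-E_{31},\qquad M_3=E_{23}-E_{32}.$$
Take $V=(\K^3)^4$ and $J=\diag(I,-I,-I,I)$, and set
$$S=\begin{pmatrix}0&0&0&-I\\0&M_1&M_2&0\\0&M_2&M_3&0\\I&0&0&0\end{pmatrix},\quad
x=\begin{pmatrix}0&0&0&0\\I&0&0&0\\0&0&0&0\\0&M_1&M_2&0\end{pmatrix},\quad
y=\begin{pmatrix}0&0&0&0\\0&0&0&0\\I&0&0&0\\0&M_2&M_3&0\end{pmatrix}.$$
The matrix $S$ is alternating. It is invertible, because its central $6\times6$ block sends $(v,w)$ to
$$(v_2+w_3,\ -v_1,\ -w_1,\ v_3,\ w_3,\ -v_1-w_2).$$
So $S$ defines a form $\beta$ as in (C). The matrices $Sx$ and $Sy$ are symmetric, which means that $x,y\in\spn(V)$, and $x,y$ anticommute with $J$. The products $x^2$, $xy$, $yx$, $y^2$ vanish outside the lower left block, where they are equal to $M_1$, $M_2$, $M_2$, $M_3$ respectively. The lemma follows.
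\end{proof}

\begin{prop}\label{CD}
The varieties $\CC(\spn_{12},\spn_6\oplus\spn_6)$ and $\CC(\so_{12},\gl_6)$ are reducible.
\end{prop}

\begin{proof}
The group $K$ acts on $\End V$ by conjugation. By the two previous lemmas, Lemma \ref{test} applies to $F(x,y)=1\wedge x^2\wedge xy\wedge y^2\in\bigwedge^4\End V$.
\end{proof}

\begin{remark}\label{origin}
The pair in case (D) is that of \cite[\S3.3]{Bu}, where the action on $R$ and $R^*$ is displayed as two triangular diagrams. The pair in case (C) is modelled on the one given there in $\spn_{12}$, which also acts in three steps of dimensions $3,6,3$. We do not use the rigidity of these pairs.
\end{remark}

\subsection{The exceptional case of rank three}

\begin{prop}\label{EVII}
The variety $\CC(\ef_7,\ef_6\oplus\tf_1)$ is reducible.
\end{prop}

\begin{proof}
In the orthonormal coordinates of \cite[Planche VI]{Bo}, the roots of $\g=\ef_7$ are
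$$\pm\eps_i\pm\eps_j\ \ (1\leqslant i<j\leqslant6),\qquad\pm(\eps_7-\eps_8),\qquad\pm\tfrac12\Big(\eps_7-\eps_8+\sum_{i=1}^6\pm\eps_i\Big),$$
with an odd number of minus signs in the last sum. Identify the Cartan subalgebra with its dual and set $z:=\frac12(\eps_1+\dots+\eps_6)$. Every root takes the value $0$, $1$ or $-1$ on $z$, so $\theta:=(-1)^{\ad z}$ is an involution with $\kk=\g^z$. It has type EVII, the only type in $\ef_7$ for which $\kk$ has a non-zero centre. Since $K$ is connected, it fixes $z$. Hence the map
$$F(x,y):=z\wedge[x,[x,z]]\wedge[x,[y,z]]\wedge[y,[y,z]]\in\textstyle\bigwedge^4\g$$
is $K$-equivariant.

The root spaces of the $\pm\eps_i\pm\eps_j$ generate a subalgebra $\so(V)\cong\so_{12}$, in which $z=\frac12J$ with $J$ as in (D). On this subalgebra, $\theta$ is conjugation by $J$. If $x,y\in\pp\cap\so(V)$ commute, then in $\End V$ we have
$$[x,[y,z]]=[x,yJ]=2xyJ,$$
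and likewise $[x,[x,z]]=2x^2J$ and $[y,[y,z]]=2y^2J$. For such a pair, $F(x,y)=0$ if and only if $1,x^2,xy,y^2$ are linearly dependent in $\End V$.

By Lemma \ref{independent}, $F$ does not vanish on $\CC(\g,\kk)$. By Lemma \ref{dependent}, it vanishes on $\af\times\af$, where $\af$ is a Cartan subspace of $(\so_{12},\gl_6)$. The elements of $\af$ are semisimple in $\g$ and both symmetric Lie algebras have rank $3$. So $\af$ is also a Cartan subspace of $(\g,\kk)$, and Lemma \ref{test} applies.
\end{proof}

\section{Consequences for the commuting variety}\label{conseq}

\subsection{A criterion of reducibility}

\begin{thm}\label{mainthm}
Assume that the restricted root system $\Sigma$ of $(\g,\kk)$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\Sigma$ has type $BC_r$ with $r\geqslant1$;
\item[(ii)] $\Sigma$ has type $C_r$ with $r\geqslant3$, or type $F_4$, and its short roots have multiplicity at least $4$.
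\end{itemize}
Then $\CC(\g,\kk)$ is reducible. In particular, $\CC(\g,\kk)$ is reducible in types AIII $(p\neq q)$, CII $(p\neq q$ or $p=q\geqslant3)$, DIII $(n\notin\{1,2,4\})$, EIII, EVI, EVII, EIX and FII.
\end{thm}

\begin{proof}
By Corollary \ref{levi}, it is enough to find $\Gamma\subset\Pi$ such that $\CC(\g_\Gamma,\kk_\Gamma)$ is reducible.

In case (i), take $\Gamma=\{\alpha\}$, where $\alpha$ is the simple root whose double is a root. Then $\Sigma_\Gamma=\{\pm\alpha,\pm2\alpha\}$ and Proposition \ref{rankone} applies.

In case (ii), let $\Gamma$ be the subdiagram of type $C_3$. Its short roots are short in $\Sigma$, so they have multiplicity at least $4$. By (c), $(\g_\Gamma,\kk_\Gamma)$ is one of the three algebras \eqref{three}. Proposition \ref{CD} or \ref{EVII} applies.

The table in the appendix shows that each of the listed types satisfies (i) or (ii).
\end{proof}

\begin{remark}
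For the other simple symmetric Lie algebras, $\CC$ is known to be irreducible; references for each case are collected in the appendix of \cite{Bu}. So, for simple $(\g,\kk)$, the criterion above is also necessary. We have neither used nor reproved this converse.
\end{remark}

\section*{Appendix: Restricted root systems}

The table gives the restricted root systems of the algebras \eqref{list}, following \cite[Chapter X, Table VI]{He}. Here $1\leqslant p\leqslant q$, and $\tf_1$ is a one-dimensional toral subalgebra. The last column is needed only when $\Sigma$ is reduced.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $(\g,\kk)$ & Condition & $\Sigma$ & Multiplicities (short, long)\\
\hline\hline
AIII & $(\sln_{p+q},\sln_p\oplus\sln_q\oplus\tf_1)$ & $p<q$ & $BC_p$ & \\
CII & $(\spn_{2p+2q},\spn_{2p}\oplus\spn_{2q})$ & $p<q$ & $BC_p$ & \\
DIII & $(\so_{2n},\gl_n)$ & $n=2r+1\geqslant3$ & $BC_r$ & \\
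EIII & $(\ef_6,\so_{10}\oplus\tf_1)$ & & $BC_2$ & \\
FII & $(\mathfrak f_4,\so_9)$ & & $BC_1$ & \\
\hline
CII & $(\spn_{2p+2q},\spn_{2p}\oplus\spn_{2q})$ & $p=q\geqslant3$ & $C_p$ & $(4,3)$\\
DIII & $(\so_{2n},\gl_n)$ & $n=2r\geqslant6$ & $C_r$ & $(4,1)$\\
EVII & $(\ef_7,\ef_6\oplus\tf_1)$ & & $C_3$ & $(8,1)$\\
EVI & $(\ef_7,\so_{12}\oplus\sln_2)$ & & $F_4$ & $(4,1)$\\
EIX & $(\ef_8,\ef_7\oplus\sln_2)$ & & $F_4$ & $(8,1)$\\
\hline
\end{tabular}
\end{center}

Besides \eqref{three}, the simple symmetric Lie algebras with $\Sigma$ of type $C_3$ are $(\spn_6,\gl_3)$, $(\sln_6,\sln_3\oplus\sln_3\oplus\tf_1)$ and $(\spn_6\oplus\spn_6,\spn_6)$. Their short roots have multiplicity $1$, $2$ and $2$ respectively.

\begin{thebibliography}{Pa2}
\bibitem[Ar]{Ar} S.~Araki, On root systems and an infinitesimal classification of irreducible symmetric spaces, \emph{J. Math. Osaka City Univ.}, {\bf13} (1962), 1--34.
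\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem[Bu]{Bu} M.~Bulois, Irregular locus of the commuting variety of reductive symmetric Lie algebras and rigid pairs, \emph{Transform. Groups}, {\bf16} (2011), 1027--1061. Section numbers refer to arXiv:1009.0688.
\bibitem[Ge]{Ge} M.~Gerstenhaber, On dominance and varieties of commuting matrices, \emph{Ann. of Math.}, {\bf73} (1961), 324--348.
\bibitem[Gu]{Gu} R.~M.~Guralnick, A note on commuting pairs of matrices, \emph{Linear and Multilinear Algebra}, {\bf31} (1992), 71--75.
\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem[Hk]{Hk} A.~G.~Helminck, Algebraic groups with a commuting pair of involutions and semisimple symmetric spaces, \emph{Adv. Math.}, {\bf71} (1988), 21--91.
\bibitem[Ko]{Ko} N.~Kova\v{c}evi\'c, Reducibility of varieties of commuting $m$-tuples of elements of simple Lie algebras, arXiv:2403.14959.
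\bibitem[KR]{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.}, {\bf93} (1971), 753--809.
\bibitem[Lu]{Lu} D.~Luna, Slices \'etales, \emph{M\'em. Soc. Math. France}, {\bf33} (1973), 81--105.
\bibitem[Pa1]{Pa1} D.~I.~Panyushev, The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties, \emph{Compositio Math.}, {\bf94} (1994), 181--199.
\bibitem[Pa2]{Pa2} D.~I.~Panyushev, On the irreducibility of commuting varieties associated with involutions of simple Lie algebras, \emph{Funct. Anal. Appl.}, {\bf38} (2004), 38--44.
\bibitem[Pat]{Pat} S.~Pattanayak, Dimensions and maximal-dimensional components of higher commuting varieties of symmetric pairs, arXiv:2610.17737.
\bibitem[PY]{PY} D.~I.~Panyushev and O.~Yakimova, Symmetric pairs and associated commuting varieties, \emph{Math. Proc. Cambridge Philos. Soc.}, {\bf143} (2007), 307--321.
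\bibitem[Ri]{Ri} R.~W.~Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups, \emph{Compositio Math.}, {\bf38} (1979), 311--327.
\bibitem[SY]{SY} H.~Sabourin and R.~W.~T.~Yu, Sur l'irr\'eductibilit\'e de la vari\'et\'e commutante d'une paire sym\'etrique r\'eductive de rang 1, \emph{Bull. Sci. Math.}, {\bf126} (2002), 143--150.
\bibitem[TY]{TY} P.~Tauvel and R.~W.~T.~Yu, \emph{Lie algebras and algebraic groups}, Springer, 2005.
\bibitem[Ya]{Ya} O.~Yakimova, (Ir)Reducibility of some commuting varieties associated with involutions, arXiv:math/0504145.
\end{thebibliography}

\end{document}
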